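\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{amssymb}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}

\numberwithin{equation}{section}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}}

\title{On Galois groups over skew function fields with a twist of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a division ring of finite dimension over its center, and let $\sigma$ be an automorphism of $H$ which has infinite order on the center. Outside two explicit cases, we show that every regular finite Galois extension of $H(T,\sigma)$ has a solvable group, and an abelian one if $\sigma$ has an infinite orbit on the center. Neither exception can be removed. Two applications follow. The first is the complete solution of the inverse Galois problem over $H(T,\sigma)$ when $H$ and the fixed field of $\sigma$ are distinct algebraically closed fields, together with a two-generated skew function field over $\Cc$ without any non-trivial finite Galois extension. The second is a division ring $K$ with center $\Cc$ and a split embedding problem over $K$, with kernel of order $3$, which has no solution over $K(X)$.
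\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Main result}

An extension $L/D$ of division rings is {\it Galois} if $D$ is the ring of invariants of $\Aut(L/D)$; this group is then denoted by $\Gal(L/D)$. The inverse Galois problem over $D$ asks which finite groups arise in this way. The part played by rational function fields in the commutative theory goes to the skew fields of fractions $H(T,\sigma)$ of the twisted polynomial rings $H[T,\sigma]$, where $\sigma$ is an automorphism of a division ring $H$ and $Ta=\sigma(a)T$ for $a\in H$. We write $h$ for the center of $H$ and $k$ for the fixed field of $\sigma$ in $h$.

When $\sigma$ has finite order, the known results run parallel to the commutative ones. Building on work of Deschamps and Legrand \cite{DL}, Behajaina \cite{Beh} obtained this analogue of a theorem of Pop \cite{Pop}:

\vspace{1mm}

\noindent
($*$) {\it If $\sigma$ has finite order and $k$ contains an ample field (for instance, an algebraically closed one), then all finite groups are Galois groups over $H(T,\sigma)$.}

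\vspace{1mm}

\noindent
With no condition on $k$, Legrand realized the semiabelian groups as Galois groups \cite[Theorem 1.4]{Leg2}, and all finite groups as automorphism groups \cite{Leg1}. Assoun \cite{Ass} adapted the construction behind ($*$) to certain automorphisms whose order is finite only locally. In all these works, the extensions come from commutative Galois extensions of a field $k(T^m)$.

This paper is about what happens when no power of $T$ commutes with $h$. Suppose that $\sigma$ has infinite order on $h$. Then $H$ is the centralizer of $h$ in $H(T,\sigma)$. Accordingly, for an extension $L$ of $H(T,\sigma)$, we call the centralizer $H_L$ of $h$ in $L$ the {\it ring of constants} of $L$, and we call $L$ {\it regular} if $H_L=H$. For example, every extension inside the ring of Laurent series $H((T,\sigma))$ is regular. It turns out that regular extensions are very scarce.

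\begin{theorem} \label{thm:main}
Let $H$ be a division ring of finite dimension over its center $h$, let $\sigma$ be an automorphism of $H$ of infinite order on $h$, and let $k$ be the fixed field of $\sigma$ in $h$. Exclude the following two cases:

\vspace{0.5mm}

\noindent
{\rm (a)} $h$ is a finite extension of a rational function field $k(x)$,

\vspace{0.5mm}

\noindent
{\rm (b)} $k$ has characteristic $p>0$ and $h$ is a $\Zz_p$-extension of a finite extension of $k$.

\vspace{0.5mm}

\noindent
Let $L/H(T,\sigma)$ be a Galois extension with finite group $G$, and let $G_0$ be the kernel of the action of $G$ on $H_L$. Then $G_0$ is solvable, and it is abelian if $h/k$ is not algebraic.
\end{theorem}

The group $G_0$ is the analogue of the geometric Galois group, and it equals $G$ if $L$ is regular. Thus the regular inverse Galois problem over $H(T,\sigma)$ has a negative answer outside (a) and (b), however large $k$ is. The statement is sharp in several respects (see \S\ref{sec:final}). All finite groups occur regularly in case (b) if $k$ contains an ample field, and also over the first Weyl skew field over $\Cc$, which belongs to case (a). Moreover, every finite abelian group occurs regularly for some transcendental $h/k$ allowed by the theorem.

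Let us also say what is not proved here. We do not determine the Galois groups in the rest of case (a), which contains the quantum plane. Our results have no bearing on the commutative conjecture of D\`ebes and Deschamps \cite{DD} or on the Beckmann--Black problem.

The difficulty in Theorem \ref{thm:main} is that $L$ is an abstract extension, which need not come from any commutative one. We view $L$ as a bimodule over a commutative subfield and study its finite-dimensional sub-bimodules. If $h/k$ is transcendental, the obstruction to having enough of these is a canonical difference module with a spectral parameter. The field $h$ acts on this module and is too large to do so, unless the module is zero. This step is in the tradition of the work of Burchnall--Chaundy and Amitsur on commuting operators (see \cite{Ami, Goo}). A multiplicity one statement, proved like the density theorem, then forces $G_0$ to be abelian. If $h/k$ is algebraic, we combine the latter statement with a descent along the maps $t\mapsto t^j$.

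\subsection{Applications}

We apply the theorem and its proof to the inverse Galois problem (see \S\ref{sssec:igp}) and to finite embedding problems (see \S\ref{sssec:fep}).

\subsubsection{The inverse Galois problem} \label{sssec:igp}

For algebraically closed coefficients, we can list all finite extensions. The outcome should be compared with Riemann's existence theorem, which covers $\sigma={\rm id}$.

\begin{theorem} \label{thm:closed}
Let $k\subsetneq h$ be algebraically closed fields and $\sigma$ an automorphism of $h$ with fixed field $k$.

\vspace{0.5mm}

\noindent
{\rm (1)} Let $L\supseteq h(T,\sigma)$ be a division ring of finite right dimension $e$ in which $k$ is central. Then $L=h(U,\tau)$, where $\tau\in\Aut(h/k)$, $\tau^e=\sigma$, and $T\in h^*U^e$.

\vspace{0.5mm}

\noindent
{\rm (2)} A group of finite order $e$ is a Galois group over $h(T,\sigma)$ if and only if it is cyclic, $e$ is invertible in $k$, and $\sigma$ is an $e$-th power in $\Aut(h/k)$.
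\end{theorem}

In particular, it may happen that no non-trivial group occurs. This is already so for a very simple finitely generated division ring.

\begin{theorem} \label{thm:none}
{\rm (1)} Let $h$ be an algebraic closure of $\Cc(x)$ and let $\sigma\in\Aut(h/\Cc)$ send $x$ to $x^2$. Then $h(T,\sigma)$ has no proper extension of finite right dimension in which $\Cc$ is central.

\vspace{0.5mm}

\noindent
{\rm (2)} Let $h=\bigcup_n\Cc(x^{1/2^n})$ and let $\sigma\in\Aut(h/\Cc)$ be given by $\sigma(x^r)=x^{2r}$. Then no non-trivial finite group is a Galois group over $h(T,\sigma)$.
\end{theorem}

The division ring in (2) has center $\Cc$ and is generated over it by $x$ and $T$. It is the skew field of fractions of the group algebra of the Baumslag--Solitar group $\langle x,T \mid TxT^{-1}=x^2\rangle$. So the finiteness of the order of $\sigma$ is essential in ($*$) and in \cite[Theorem 1.4]{Leg2}, even for the group of order $2$.

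\subsubsection{Finite embedding problems} \label{sssec:fep}

The D\`ebes--Deschamps conjecture predicts that a finite split embedding problem over a field $K$ always becomes solvable over $K(X)$. For a division ring $K$ of finite dimension over its center and a central indeterminate $X$, this is known in two situations: when the center is ample \cite[th\'eor\`eme 1.2]{BDL}, and when the kernel is abelian \cite[Theorem 5.6]{Leg2}. Without the finiteness of the dimension, it fails even if both conditions hold at once (see \S\ref{sec:fep} for the terminology and a more precise statement).

\begin{theorem} \label{thm:fep}
There are a division ring $K$, finitely generated over its center $\Cc$, and a Galois extension $L/K$ with group of order $2$, such that the split embedding problem $S_3\rightarrow\Gal(L/K)$ has no geometric solution.
\end{theorem}

\section{Preliminaries} \label{sec:prelim}

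We write $C_L(S)$ for the centralizer of a subset $S$ of a division ring $L$, and $Z(L)$ for the center of $L$. Dimensions are right dimensions unless we say otherwise.

\subsection{Twisted rational functions}

The ring $H(T,\sigma)$ embeds in the division ring $H((T,\sigma))$ of twisted Laurent series, and finitely many of its elements always have a common right denominator in $H[T,\sigma]$ (see \cite[Chapters 1 and 2]{Coh}).

\begin{lemma} \label{lem:normalizer}
Let $\sigma$ be an automorphism of a division ring $H$, and let $h$ be a subfield of $Z(H)$ on which $\sigma$ induces an automorphism of infinite order. Let $z\in H((T,\sigma))$ be non-zero and let $\lambda:h\rightarrow h$ be a map with $za=\lambda(a)z$ for all $a\in h$. Then $z\in HT^j$ and $\lambda=\sigma^j|_h$ for some $j\in\Zz$.
\end{lemma}

\begin{proof}
Write $z=\sum_j a_jT^j$. Comparing coefficients gives $\lambda=\sigma^j|_h$ whenever $a_j\neq0$, and this can hold for only one $j$.
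\end{proof}

In the situation of Theorem \ref{thm:main}, it follows that the centralizer of $h$ in $H((T,\sigma))$ is $H$, and that the centralizer of $H(T,\sigma)$ is $k$. Note also that an element of $h$ has a finite orbit under $\sigma$ exactly when it is algebraic over $k$.

\subsection{Galois theory of division rings}

We use the following classical facts (see \cite[Chapter VII]{Jac} or \cite[\S3.3]{Coh}).

\begin{theorem} \label{thm:galois}
Let $G$ be a finite group of automorphisms of a division ring $L$.

\vspace{0.5mm}

\noindent
{\rm (1)} The dimension of $L$ over $L^G$ is at most $|G|$.

\vspace{0.5mm}

\noindent
{\rm (2)} If $C_L(L^G)=Z(L)$, then $\Aut(L/L^G)=G$, and $G'\mapsto L^{G'}$ is a bijection from the subgroups of $G$ to the division rings between $L^G$ and $L$.
\end{theorem}

\begin{lemma} \label{lem:basic}
Let $H$ have finite dimension over its center $h$, let $\sigma\in\Aut(H)$ have infinite order on $h$, and let $L$ be a Galois extension of $D=H(T,\sigma)$ with finite group $G$.

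\vspace{0.5mm}

\noindent
{\rm (1)} The ring $C_L(D)$ is commutative, and it equals $Z(L)$ if $k$ is infinite. In all cases, $k$ has finite degree over $k_0=k\cap Z(L)$.

\vspace{0.5mm}

\noindent
{\rm (2)} The ring $H_L$ is stable under $G$ and has finite dimension over $h$. Conjugation by $T$ induces an automorphism $\sigma_L$ of $H_L$ which commutes with $G$, and $H_L(T,\sigma_L)\subseteq L$.

\vspace{0.5mm}

\noindent
{\rm (3)} If $k$ is infinite, then $L^{G_0}=H_L(T,\sigma_L)$.
\end{lemma}

\begin{proof}
(1) The group $C_L(D)^*/Z(L)^*$ embeds in $G$ by conjugation. If $Z(L)$ is finite, then $C_L(D)$ is therefore a finite division ring, hence a field, and its subfield $k$ is finite. If $Z(L)$ is infinite, then $C_L(D)=Z(L)$, since for $z\notin Z(L)$ the elements $z+c$ with $c\in Z(L)$ are distinct modulo $Z(L)^*$.

\vspace{1mm}

\noindent
(2) Both $G$ and conjugation by $T$ preserve $h$, hence $H_L$, and they commute as $G$ fixes $T$. We have $(H_L)^G=C_D(h)=H$, so the dimension is finite by Theorem \ref{thm:galois}(1). The powers of $T$ are linearly independent over $H_L$. Indeed, take a shortest relation $\sum_j a_jT^j=0$, an index $i$ with $a_i\neq0$, and $a\in h$. Then $\sum_j(\sigma^j(a)-\sigma^i(a))a_jT^j=0$ is a shorter relation, and it is non-trivial for a suitable $a$.

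\vspace{1mm}

\noindent
(3) This follows from (1) and Theorem \ref{thm:galois}(2).
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We give a criterion for a group of automorphisms to be abelian in \S\ref{ssec:comm}. We then treat the case where $h/k$ is transcendental in \S\ref{ssec:trans}, and the case where it is algebraic in \S\ref{ssec:alg}.

\subsection{A commutativity criterion} \label{ssec:comm}

Let $F$ be a commutative subfield of a division ring $L$. The commutative ring $F\otimes_\Zz F$ acts on $L$ by $(a\otimes b)z=azb$, and we write $FzF$ for the submodule generated by $z$. Call $z$ {\it $F$-finite} if $FzF$ has finite right dimension over $F$. The $F$-finite elements form a subring of $L$.

\begin{lemma} \label{lem:mult}
Assume $C_L(F)=F$. If $z$ is $F$-finite and $g\in\Aut(L/F)$, then $g(z)\in FzF$.
\end{lemma}

\begin{proof}
Let $r$ be the right dimension of $FzF$, let $I$ be the annihilator of $z$ in $F\otimes_\Zz F$, and set $P=\{w\in L : Iw=0\}$. Then $P$ is an $F$-bimodule containing $FzF$ and $g(z)$. We show that $P=FzF$.

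Let $w_1,\dots,w_s\in P$ be left linearly independent over $F$. The $F$-sub-bimodule of $L^s$ generated by $w=(w_1,\dots,w_s)$ is a quotient of $FzF$. Hence the right $L$-space $Q$ which it spans has dimension at most $r$. Now $Q$ is an $(F,L)$-sub-bimodule of $L^s$. The $(F,L)$-bimodule $L$ is simple, and its endomorphisms are the left multiplications by elements of $C_L(F)=F$. So, if $Q\neq L^s$, then $Q$ is killed by a non-zero map $(y_i)_i\mapsto\sum_ic_iy_i$ with $c_i\in F$. This is impossible as $w\in Q$. Therefore $s\leq r$.

Thus $P$ has left dimension at most $r$, and so the left dimension $l$ of $FzF$ satisfies $l\leq r$. The same argument with the two sides exchanged shows that $P$ has right dimension at most $l$. Since $P$ contains $FzF$, the two are equal.
\end{proof}

\begin{proposition} \label{prop:comm}
Let $K\subseteq D\subseteq L$ be division rings, with $K$ commutative. Assume that $B=C_L(K)$ has finite dimension over $K$, and that $L$ is spanned over $D$ by $K$-finite elements. Then any two automorphisms of $L$ which fix $D$ and $B$ pointwise commute.
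\end{proposition}

\begin{proof}
Let $F$ be a maximal subfield of $B$. It contains $K$, so $C_L(F)=C_B(F)=F$. Let $z$ be $K$-finite. If $F=\sum_ie_iK$ and $KzK=\sum_jz_jK$, with finite sums, then $FzF=\sum_{i,j}e_iz_jF$. Hence $z$ is $F$-finite.

Two automorphisms $g,g'$ as in the statement are $F\otimes_\Zz F$-linear. By Lemma \ref{lem:mult}, we have $g(z)=\alpha z$ and $g'(z)=\alpha'z$ for some $\alpha,\alpha'\in F\otimes_\Zz F$. Then $gg'(z)=\alpha\alpha'z=g'g(z)$. As such elements $z$ span $L$ over $D$, we get $gg'=g'g$.
\end{proof}

\subsection{The transcendental case} \label{ssec:trans}

Assume that $h/k$ is not algebraic and that (a) does not hold. Fix $x\in h$ transcendental over $k$; then $[h:k(x)]=\infty$. Set $D=H(T,\sigma)$.

\begin{proposition} \label{prop:key}
Let $M$ be an $(h,D)$-bimodule of finite dimension $n$ over $D$. Assume there is a subfield $k_0$ of $k$ with $[k:k_0]<\infty$ and $cm=mc$ for all $c\in k_0$, $m\in M$. Then $M$ is spanned over $D$ by $(h,H)$-sub-bimodules of dimension at most $n$ over $H$.
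\end{proposition}

\begin{proof}
Let $R=H[T,T^{-1},\sigma]$, let $X$ be a central indeterminate, and make $M$ a right $D[X]$-module by setting $mX=xm$. Left multiplication by any element of $h$ is $D[X]$-linear.

Call an $R[X]$-submodule $N$ of $M$ {\it full} if $ND=M$. By taking common denominators, this means that each $m\in M$ satisfies $mr\in N$ for some non-zero $r\in R$. Hence the intersection of two full submodules is full. For an $R[X]$-submodule $N$, set
$$\widetilde N=N\otimes_{h[X]}h(X)\subseteq\widetilde M.$$
This is a right vector space over the division ring $H(X)=H\otimes_hh(X)$, on which $T$ acts bijectively and semilinearly. The proof has three steps.

\vspace{2mm}

\noindent
{\it Step 1: some full $N$ has $\dim_{h(X)}\widetilde N<\infty$.} Let $m\in M$. The vectors $m,mX,\dots,mX^n$ are linearly dependent over $D$, so $mP=0$ for some non-zero $P\in R[X]$. Write $P=\sum_{j=a}^bT^jp_j$ with $p_j\in H[X]$ and $p_a,p_b\neq0$. For every $i\in\Zz$, we have
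$$0=mPT^i=\sum_{j=a}^bmT^{i+j}\sigma^{-i}(p_j).$$
The two extreme coefficients are invertible in $H(X)$. Hence the images in $\widetilde M$ of all the $mT^i$ lie in the $H(X)$-span of finitely many of them. As $H(X)$ has finite dimension over $h(X)$, the submodule generated by a $D$-basis of $M$ has the required property.

\vspace{2mm}

\noindent
{\it Step 2: some full $N$ has $\widetilde N=0$.} Choose a full $N$ such that the dimension $d$ of $W=\widetilde N$ over $h(X)$ is minimal. For $a\in h^*$, the submodules $aN$ and $N\cap aN$ are full. By minimality, $W=\widetilde{N\cap aN}\subseteq aW$, and so $aW=W$. The left action of $h$ therefore gives a ring homomorphism $h\rightarrow\mathcal E$, where $\mathcal E$ is the ring of $h(X)$-linear endomorphisms of $W$ which commute with $T$.

The ring $\mathcal E$ is the set of fixed points of conjugation by $T$, a semilinear bijection of ${\rm End}_{h(X)}(W)$. The fixed field of $\sigma$ in $h(X)$ is $k(X)$, as one sees by writing fractions in lowest terms with a monic denominator. Fixed vectors which are independent over $k(X)$ remain so over $h(X)$, by the usual shortest relation argument. Hence $\dim_{k(X)}\mathcal E\leq d^2$.

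Suppose $d>0$. Then $h\rightarrow\mathcal E$ is injective, and it identifies $k_0(x)$ with the field of scalars $k_0(X)$. This gives $[h:k_0(x)]\leq[k:k_0]\,d^2$, a contradiction. So $d=0$.

\vspace{2mm}

\noindent
{\it Step 3: conclusion.} For a monic irreducible $\pi\in h[X]$, let $V_\pi$ be the set of elements of $M$ killed by a power of $\pi$. This is an $(h,H)$-sub-bimodule, and $V_\pi T^j=V_{\sigma^{-j}(\pi)}$. The sum of the $V_\pi$ is direct. By Step 2, it contains a full submodule, so it spans $M$ over $D$.

Suppose that $\pi$ has a finite orbit under $\sigma$. Then $\pi$ divides a non-zero element of $k[X]$, hence a non-zero $f\in k_0[X]$. But $f$ acts on $M$ as left multiplication by $f(x)\neq0$, which is bijective. So $V_\pi=0$.

For any other $\pi$, the sum $\sum_jV_\pi T^j$ is direct. Elements of $V_\pi$ which are linearly independent over $H$ are then independent over $R$, hence over $D$. Thus $\dim_HV_\pi\leq n$.
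\end{proof}

Now let $L/D$ be as in Theorem \ref{thm:main}. By Theorem \ref{thm:galois}(1) and Lemma \ref{lem:basic}(1), Proposition \ref{prop:key} applies to $M=L$. So $L$ is spanned over $D$ by $h$-finite elements. By Lemma \ref{lem:basic}(2), we may apply Proposition \ref{prop:comm} with $K=h$ and $B=H_L$. Hence $G_0$ is abelian.

\subsection{The algebraic case} \label{ssec:alg}

Assume now that $h/k$ is algebraic. It is then an infinite Galois extension whose group is topologically generated by $\sigma$. We first write $D=H(T,\sigma)$ as a union of central simple algebras.

Choose a basis of $H$ over $h$ containing $1$, and a finite subextension $h_1/k$ containing the structure constants and the entries of the matrix of $\sigma$ in this basis. The $h_1$-span $H_1$ of the basis is a $\sigma$-stable division ring with center $h_1$. Set $d=[h_1:k]$. By the Skolem--Noether theorem, there is $u\in H_1^*$ with $\sigma^d(a)=u^{-1}au$ for $a\in H_1$. Then $\sigma(u)u^{-1}$ is an element of $h_1$ of norm $1$, so Hilbert's Theorem 90 lets us assume $\sigma(u)=u$. The element
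$$t=uT^d$$
commutes with $H_1$ and $T$, and it acts on $h$ as $\sigma^d$.

Let $J$ be the set of degrees of the finite subextensions of $h/h_1$, which is directed by divisibility. For $j\in J$, let $h_j$ be the subextension of degree $j$, and set $H_j=H_1h_j$ and $D_j=H_j(T,\sigma)$. Then $D=\bigcup_jD_j$. Looking at monomials shows that $H_j[T,\sigma]$ has center $k[t^j]$, over which it is free of rank $[H_j:k]\,dj$. Hence $D_j$ is a central division algebra over $k(t^j)$, and it has dimension $j/i$ over $D_i$ if $i\mid j$. By the double centralizer theorem, $C_{D_j}(D_i)$ has dimension $j/i$ over $k(t^j)$, and so
\begin{equation} \label{eq:cent}
C_{D_j}(D_i)=k(t^i)\qquad(i\mid j).
\end{equation}

Let $L/D$ be Galois with finite group $G$. Set $E_j=C_L(D_j)$ and $Z_j=Z(E_j)$. These are stable under $G$, and \eqref{eq:cent} gives $E_j^G=k(t^j)$. So $E_j$ has finite dimension over its central subfield $k(t^j)$. As $D_j$ is central simple over $k(t^j)$, we have
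\begin{equation} \label{eq:tensor}
C_L(k(t^j))=D_j\otimes_{k(t^j)}E_j.
\end{equation}
Taking the centralizer of $D_i$ in \eqref{eq:tensor}, and then centers, we obtain
\begin{equation} \label{eq:descent}
E_i=k(t^i)\otimes_{k(t^j)}E_j,\qquad Z_i=k(t^i)\otimes_{k(t^j)}Z_j\qquad(i\mid j).
\end{equation}
In particular, the kernels $G_1$ and $G_2$ of the actions of $G$ on $Z_j$ and on $E_j$ do not depend on $j$. We have $G_2\subseteq G_1$, so the next lemma shows that $G_0$ is solvable and completes the proof of Theorem \ref{thm:main}.

\begin{lemma}
{\rm (1)} The group $G_2$ is abelian.

\vspace{0.5mm}

\noindent
{\rm (2)} The group $G_1/G_2$ is metabelian.

\vspace{0.5mm}

\noindent
{\rm (3)} If {\rm (b)} does not hold, then the image of $G_0$ in $G/G_1$ is cyclic.
\end{lemma}

\begin{proof}
(1) We apply Proposition \ref{prop:comm} with $K=k(t)$. By \eqref{eq:tensor}, $B=D_1\otimes_KE_1$ has finite dimension over $K$ and is fixed pointwise by $G_2$. Let $b_1,\dots,b_n$ be a basis of $L$ over $D$ and set $M_j=\sum_ib_iD_j$. For $j$ sufficiently divisible, $M_j$ is stable under left multiplication by $t$ and by a basis of $k$ over $k_0$ (see Lemma \ref{lem:basic}(1)), hence by $k[t]$. A non-zero element of $k[t]$ acts injectively and $D_j$-linearly on $M_j$, hence bijectively. So $M_j$ is a $K$-bimodule of finite right dimension, and the $b_i$ are $K$-finite.

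\vspace{1mm}

\noindent
(2) By the Skolem--Noether theorem, each $g\in G_1$ acts on $E_j$ as conjugation by some $a_{g,j}\in E_j^*$. By \eqref{eq:descent}, conjugation by $a_{g,j}$ also gives the action of $g$ on $E_1$. Hence $a_{g,j}\in a_{g,1}Z_1^*$. For $g,g'\in G_1$, the commutator of $a_{g,j}$ and $a_{g',j}$ is therefore independent of $j$. It lies in $\bigcap_jE_j=C_L(D)$, which is commutative by Lemma \ref{lem:basic}(1). So any two commutators in $G_1/G_2$ commute.

\vspace{1mm}

\noindent
(3) The extension $Z_j/k(t^j)$ is Galois with group $G/G_1$. The algebraic closure of $k$ in $Z_j$ is finite over $k$ and can only decrease when $j$ is replaced by a multiple. So there is $i\in J$ such that it is one and the same field $k'$ for all multiples $j$ of $i$. Then $k'\subseteq C_L(D)\subseteq H_L$. With $s=t^i$, the image of $G_0$ is thus contained in $\Gamma=\Gal(Z_i/k'(s))$.

Let $Y$ be the smooth projective curve over $\overline k$ with function field $Z_i\otimes_{k'}\overline k$. The group $\Gamma$ acts faithfully on $Y$. For $j=im\in J$, \eqref{eq:descent} gives
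$$\overline k(Y)=\overline k(s)\otimes_{\overline k(s^m)}(Z_j\otimes_{k'}\overline k).$$
Hence the group $\mu_m(\overline k)$ acts faithfully on $Y$, through $s\mapsto\zeta s$ on the first factor, and commutes with $\Gamma$. Since (b) does not hold, the orders of these groups are unbounded. They permute the finitely many zeros of $s$ on $Y$. So a given zero is fixed by automorphisms which commute with $\Gamma$ and have arbitrarily large finite order, invertible in $k$.

A pointed curve of positive genus has finitely many automorphisms, so $Y\cong\mathbb P^1$. In ${\rm PGL}_2(\overline k)$, the centralizer of an element whose order is at least $3$ and invertible in $k$ is isomorphic to $\overline k^*$. Hence $\Gamma$ is cyclic.
\end{proof}

\section{The inverse Galois problem} \label{sec:igp}

\subsection{Proof of Theorem \ref{thm:closed}}

The hypotheses of \S\ref{ssec:trans} hold, with $H=h$. Set $D=h(T,\sigma)$.

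\vspace{1mm}

\noindent
(1) For a $k$-embedding $\lambda:h\rightarrow h$, let $V_\lambda$ be the set of $h$-finite elements of $L$ which, for each $a\in h$, are killed by a power of the operator $z\mapsto az-z\lambda(a)$. Let $\Lambda$ be the set of $\lambda$ with $V_\lambda\neq0$. The left multiplications by elements of $h$ commute, and $h$ is algebraically closed. So the ring of $h$-finite elements is $\bigoplus_{\lambda\in\Lambda}V_\lambda$, and for each $\lambda\in\Lambda$ there is a non-zero $z_\lambda$ with $az_\lambda=z_\lambda\lambda(a)$ for all $a\in h$. Multiplying these elements shows that $\Lambda$ is closed under composition.

We have $V_\lambda T^j=V_{\sigma^{-j}\lambda}$, and the $\sigma^{-j}\lambda$ are distinct since $\lambda(h)$ is transcendental over $k$. Choose one $\lambda$ in each orbit of $\langle\sigma\rangle$ on $\Lambda$, and an $h$-basis of each corresponding $V_\lambda$. The resulting family is independent over $h[T,T^{-1},\sigma]$, hence over $D$, and it spans $L$ by Proposition \ref{prop:key}. Thus
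\begin{equation} \label{eq:count}
\sum_{\lambda\in\langle\sigma\rangle\backslash\Lambda}\dim_hV_\lambda=e.
\end{equation}
In particular, $C_L(h)\subseteq V_{\rm id}$ has finite dimension over $h$, and so $C_L(h)=h$.

We claim that $\Lambda$ is a group. Let $\lambda\in\Lambda$ and $z=z_\lambda$. By \eqref{eq:count}, $\lambda^s=\sigma^{-j}\lambda^r$ for some $0\leq r<s$ and $j\in\Zz$. Then $z^s(z^rT^j)^{-1}$ centralizes $h$, so $z^s\in hz^rT^j\subseteq z^rhT^j$. Hence $z^{s-r}\in hT^j$ and $\lambda^{s-r}=\sigma^{-j}$. So $\lambda$ is bijective with inverse in $\Lambda$. It also follows that $V_\lambda=V_{\rm id}z_\lambda$.

Next, $V_{\rm id}=h$. Otherwise there is $z\in V_{\rm id}\setminus h$ such that $\delta(a)=az-za$ lies in $h$ for all $a\in h$. Then $\delta$ is a non-zero derivation of the perfect field $h$, which forces characteristic zero. Choose $a$ with $\delta(a)\neq0$, and let $\partial(y)=ay-ya$. We get $\partial^m(z^m)=m!\,\delta(a)^m\neq0$ for all $m$. This is absurd, as $\partial$ is nilpotent on the finite-dimensional ring $V_{\rm id}$.

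By \eqref{eq:count}, $\langle\sigma\rangle$ has index $e$ in $\Lambda$. By the Artin--Schreier theorem, $\Aut(h/k)$ is torsion-free. A torsion-free group with a cyclic subgroup of finite index is cyclic, so $\Lambda=\langle\tau\rangle$ with $\tau^e=\sigma$. Set $U=z_{\tau^{-1}}$. Then $Ua=\tau(a)U$ for $a\in h$, we have $T\in h^*U^e$, and the ring of $h$-finite elements is $\bigoplus_{i\in\Zz}hU^i$. Hence $L=h(U,\tau)$.

\vspace{1.5mm}

\noindent
(2) Let $L/D$ be Galois with finite group $G$. By Lemma \ref{lem:basic}(1), $L$ is as in (1), of some dimension $e$. Any $g\in G$ sends $U$ to $aU$ with $a\in C_L(h)=h$. Since $g$ fixes $U^e$, we have $a\tau(a)\cdots\tau^{e-1}(a)=1$. Applying $\tau$ gives $\sigma(a)=a$, so $a\in k$ and $a^e=1$. Thus $G$ embeds in $\mu_e(k)$. As $e\leq|G|$ by Theorem \ref{thm:galois}(1), $G$ is cyclic of order $e$, and $e$ is invertible in $k$.

Conversely, let $\tau\in\Aut(h/k)$ satisfy $\tau^e=\sigma$, with $e$ invertible in $k$. Embed $D$ in $L=h(U,\tau)$ by $T=U^e$. Then $L=\bigoplus_{0\leq i<e}U^iD$, so $D$ is the ring of invariants of $\mu_e(k)$ acting by $U\mapsto\zeta U$. By Lemma \ref{lem:normalizer}, $C_L(D)=k=Z(L)$. Theorem \ref{thm:galois}(2) gives $\Gal(L/D)=\mu_e(k)$. \qed

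\subsection{Proof of Theorem \ref{thm:none}}

Let $h$ have transcendence degree $1$ over $\Cc$. For finitely generated subextensions $F,F'\neq\Cc$, set $(F:F')=[FF':F']/[FF':F]$. This index is multiplicative in chains. Hence $m(\lambda)=(F:\lambda(F))$ does not depend on $F$ and defines a homomorphism
$$m:\Aut(h/\Cc)\rightarrow\Qq_{>0}^*.$$
In both parts of the theorem, $m(\sigma)=2$. So the fixed field of $\sigma$ is $\Cc$, and $\sigma$ is not an $e$-th power for any $e\geq2$. Part (1) now follows from Theorem \ref{thm:closed}(1).

For (2), let $L$ be a Galois extension of $D=h(T,\sigma)$ with finite group $G$. The field $h$ is not finitely generated over $\Cc$, so \S\ref{ssec:trans} applies. We use Tsen's theorem in this form: a division algebra of finite dimension over a field of transcendence degree $1$ over $\Cc$ is commutative.

We first show that $L$ is regular. By Tsen's theorem, $H_L$ is a field, and it is Galois over $h$. Write $H_L=hF$, where $F/\Cc(y)$ is finite Galois and $y=x^{1/2^n}$. Let $b$ be the number of branch points of $F/\Cc(y)$ in $\Cc^*$. The extension $\sigma_L(F)/\Cc(y^2)$ also has $b$ branch points in $\Cc^*$, and $h\,\sigma_L(F)=H_L$. So $F(w)=\sigma_L(F)(w)$ for $w=y^{1/2^r}$ with $r$ large. Counting the branch points in $\Cc^*$ of this field over $\Cc(w)$ gives $2^rb=2^{r+1}b$, that is, $b=0$. Hence $F=\Cc(v)$ with $v^e=y$ for some $e$, and $\sigma_L(v)\in\Cc^*v^2$. If $g\in G$ sends $v$ to $\zeta v$, then $g\sigma_L=\sigma_Lg$ gives $\zeta^2=\zeta$. So $G$ fixes $v$, and $H_L=h$.

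By Theorem \ref{thm:main}, $G$ is abelian. Suppose that its order $e$ is larger than $1$. Then the eigenspace $M\subseteq L$ of some non-trivial character $G\rightarrow\Cc^*$ is non-zero. It is a $D$-bimodule of dimension $1$. By Proposition \ref{prop:key}, there are a non-zero $z\in M$ and a $\Cc$-embedding $\lambda:h\rightarrow h$ with $az=z\lambda(a)$ for $a\in h$.

Lemma \ref{lem:normalizer}, applied to $z^{-e}\in D$, gives $\lambda^e=\sigma^j$ for some $j$. So $\lambda$ is bijective, and $m(\lambda)^e=2^j$ shows that $e$ divides $j$. The same lemma, applied to $z^{-1}Tz\in D$, shows that $\lambda\sigma\lambda^{-1}$ is a power of $\sigma$, and applying $m$ shows that this power is $\sigma$ itself. After replacing $z$ by $zT^{j/e}$, we may therefore assume $\lambda^e={\rm id}$, and so $z^e\in h$. Now $\sum_{0\leq i<e}z^ih$ is a division algebra of finite dimension over the fixed field of $\lambda$. It is commutative by Tsen's theorem. Hence $z\in H_L=h$, which contradicts $z\in M\setminus\{0\}$. \qed

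\section{Finite embedding problems} \label{sec:fep}

We use the terminology of \cite{BDL, Leg2}, without their assumption on the dimension. Given a division ring $K$, a {\it finite embedding problem} over $K$ is a surjection $\alpha:G\rightarrow\Gal(L/K)$ with $G$ finite and $L/K$ Galois; it is {\it split} if $\alpha$ has a homomorphic section. Let $X$ be a central indeterminate. A {\it geometric solution} consists of a Galois extension $F/K(X)$ with $L(X)\subseteq F$ and an isomorphism $\beta:\Gal(F/K(X))\rightarrow G$ such that each $g\in\Gal(F/K(X))$ acts on $L$ as $\alpha(\beta(g))$.

Let $\tau$ be the $\Cc$-automorphism of $h=\Cc(x,y)$ with $\tau(x)=2x$ and $\tau(y)=3y$. For $e\geq2$, set
$$L=h(U,\tau),\qquad T=U^e,\qquad\sigma=\tau^e,\qquad K=h(T,\sigma).$$
Distinct monomials in $x,y$ have distinct eigenvalues under $\sigma$, so the fixed field of $\sigma$ is $\Cc$. Hence $K$ has center $\Cc$. As at the end of the proof of Theorem \ref{thm:closed}, $L/K$ is Galois with group $\mu_e(\Cc)$, acting by $U\mapsto\zeta U$.

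\begin{theorem} \label{thm:fep2}
If a finite embedding problem $\alpha:G\rightarrow\Gal(L/K)$ has a geometric solution, then $\alpha$ maps some abelian normal subgroup of $G$ onto $\Gal(L/K)$.
\end{theorem}

\begin{proof}
Let $F/K(X)$ be a geometric solution, and identify its group with $G$. We have $K(X)=h(X)(T,\sigma)$, where $\sigma$ fixes $X$. The fixed field of $\sigma$ in $h(X)$ is $\Cc(X)$, over which $h(X)$ has transcendence degree $2$. By Theorem \ref{thm:main}, the kernel $G_0$ of the action of $G$ on $H_F=C_F(h(X))$ is abelian. By Lemma \ref{lem:basic}(3), $F^{G_0}=H_F(T,\sigma_F)$.

Let $d$ be the order of $\alpha(G_0)$. Then $U^d$ belongs to $F^{G_0}$ and acts on $h(X)$ as $\tau^d$. By Lemma \ref{lem:normalizer}, $\tau^d$ is a power of $\sigma=\tau^e$. Hence $d=e$.
\end{proof}

Every abelian normal subgroup of $S_3$ lies in $A_3$. So the case $e=2$ proves Theorem \ref{thm:fep}.

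\section{Concluding remarks} \label{sec:final}

We close with the three examples announced after Theorem \ref{thm:main}. In each of them $H_L=H$ and $k$ is central in $L$. So $C_L(D)=k=Z(L)$, and the group we exhibit is the full Galois group by Theorem \ref{thm:galois}(2).

\vspace{2mm}

\noindent
(1) {\it Case {\rm (b)} has to be excluded.} The construction below is that of \cite{Beh}, carried out along a chain of subrings as in \cite{Ass}. Assume (b), and use the notation of \S\ref{ssec:alg}, with $h_1$ so large that $J$ consists of the powers of $p$. Let $E/k(t)$ be a Galois field extension with finite group $G$ and $E\subseteq k((t))$. Such an extension exists for every $G$ if $k$ contains an ample field (see \cite{Beh}), and for every semiabelian $G$ in general (see \cite[\S5.2]{Leg2}).

For $j\in J$, let $E^{(j)}\subseteq k((t^j))$ be the field generated over $k$ by the $j$-th powers of the elements of $E$. As $E/k(t)$ is separable, $E^{(j)}/k(t^j)$ is Galois with group $G$, and $E^{(j)}=k(t^j)E^{(pj)}$. The subrings $D_jE^{(j)}\cong D_j\otimes_{k(t^j)}E^{(j)}$ of $H((T,\sigma))$ thus form an increasing chain of division rings with compatible actions of $G$. Their union is a regular Galois extension of $H(T,\sigma)$ with group $G$. So, if $h/k$ is infinite algebraic and $k$ contains an ample field, all finite groups occur regularly over $H(T,\sigma)$ if and only if (b) holds.

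\vspace{2mm}

\noindent
(2) {\it Case {\rm (a)} has to be excluded.} Take $H=\Cc(x)$ and $\sigma(x)=x+1$. Then $xT-Tx=-T$, so $D=H(T,\sigma)$ is also the skew field of differential operators with coefficients in $\Cc(T)$, with $x=-T\,{\rm d}/{\rm d}T$. Given a finite group $G$, choose a Galois field extension $E/\Cc(T)$ with group $G$. The skew field $L=E\otimes_{\Cc(T)}D$ of differential operators with coefficients in $E$ satisfies $L^G=D$. By Theorem \ref{thm:galois}(1) and Tsen's theorem, $H_L$ is a finite field extension of $\Cc(x)$. Its branch locus is invariant under $x\mapsto x+1$, so it is unramified over $\Cc$, and $H_L=\Cc(x)$. We do not know which groups occur when $\sigma(x)=qx$ with $q$ not a root of unity, or when $\sigma$ is a translation of infinite order on an elliptic curve.

\vspace{2mm}

\noindent
(3) {\it Every finite abelian group occurs.} Let $A=\prod_{i=1}^r\mu_{n_i}(\Cc)$ with $r\geq2$. Let $\zeta_i$ generate $\mu_{n_i}(\Cc)$, and let $p_1,\dots,p_r$ be distinct primes. Let $L$ be the skew field of fractions of the twisted polynomial ring over $\Cc(x_1,\dots,x_r)$ in commuting variables $u_1,\dots,u_r,T$. Here $u_i$ acts by $x_i\mapsto\zeta_ix_i$ and fixes the other $x_j$, while $T$ acts by $x_i\mapsto p_ix_i$ for all $i$. The group $A$ acts on $L$ by scaling the $u_i$. Its ring of invariants is $D=h(T,\sigma)$, where $h=\Cc(x_1,\dots,x_r,u_1^{n_1},\dots,u_r^{n_r})$ has transcendence degree $r$ over $k$. We have $L=\bigoplus u_1^{a_1}\cdots u_r^{a_r}D$, with $0\leq a_i<n_i$. By Lemma \ref{lem:normalizer}, no summand other than $D$ contains a non-zero element centralizing $h$. So $L/D$ is regular with group $A$.

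\begin{thebibliography}{Leg21b}

\bibitem[Ami58]{Ami} S. A. Amitsur, {\it Commutative linear differential operators}, Pacific J. Math. 8 (1958), 1--10.

\bibitem[Ass25]{Ass} A. Assoun, {\it Regular version of the inverse Galois problem for skew fields}, arXiv:2504.08090.

\bibitem[Beh21]{Beh} A. Behajaina, {\it Th\'eorie inverse de Galois sur les corps des fractions rationnelles tordus}, arXiv:2008.02587.

\bibitem[BDL20]{BDL} A. Behajaina, B. Deschamps, and F. Legrand, {\it Probl\`emes de plongement finis sur les corps non commutatifs}, arXiv:2008.08333.

\bibitem[Coh95]{Coh} P. M. Cohn, {\it Skew fields. Theory of general division rings}, Cambridge University Press, 1995.

\bibitem[DD97]{DD} P. D\`ebes and B. Deschamps, {\it The regular inverse Galois problem over large fields}, in Geometric Galois actions 2, Cambridge University Press, 1997, 119--138.

\bibitem[DL20]{DL} B. Deschamps and F. Legrand, {\it Le probl\`eme inverse de Galois sur les corps des fractions tordus \`a ind\'etermin\'ee centrale}, arXiv:1903.11046.

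\bibitem[Goo83]{Goo} K. R. Goodearl, {\it Centralizers in differential, pseudo-differential, and fractional differential operator rings}, Rocky Mountain J. Math. 13 (1983), 573--618.

\bibitem[Jac64]{Jac} N. Jacobson, {\it Structure of rings}, revised edition, American Mathematical Society, 1964.

\bibitem[Leg21a]{Leg1} F. Legrand, {\it On a variant of the Beckmann--Black problem}, arXiv:2111.07155.

\bibitem[Leg21b]{Leg2} F. Legrand, {\it On finite embedding problems with abelian kernels}, arXiv:2112.12170.

\bibitem[Pop96]{Pop} F. Pop, {\it Embedding problems over large fields}, Ann. of Math. 144 (1996), 1--34.

\end{thebibliography}

\end{document}
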